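\documentclass[a4paper]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Rescaling and the quantum spectrum of blown-up surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gyenge and Szab\'o on the convergence
of the quantum connection of a smooth projective surface and the asymptotics
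of its spectrum. After a rescaling, the asymptotics follow from Gershgorin's
theorem and two small determinants. Convergence follows from a direct estimate
of two WDVV equations. We also correct a sign in the original statement, and
show that one degenerate direction for $\PP^1\times\PP^1$ has to be excluded
from it.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a smooth complex projective variety $X$. Its genus zero Gromov--Witten
(GW) invariants define the quantum, or Dubrovin, connection~\cite{Dub}
\[
\nabla^{(\tau)}_{\frac{\partial}{\partial u}}
=\frac{\partial}{\partial u}+\frac{1}{u^2}K+\frac1u G .
\]
Here $G$ is a constant grading operator and $K$ is quantum multiplication by
the Euler field at the parameter $\tau$. The eigenvalues of $K$ form the
\emph{quantum spectrum} of $X$. Kontsevich conjectured that blowing up a
subvariety $Z$ preserves this spectrum asymptotically, and adds to it distant
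copies of the spectrum of $Z$; see~\cite[Conjecture~1]{GS}.

Gyenge and Szab\'o~\cite[Theorem~1.1]{GS} gave an analytic form of this
statement for surfaces, and our aim is to prove it more simply. Let $X_r$ be
obtained from a minimal surface $X_{\min}$ by $r$ blow-ups, and put
$m=b_2(X_{\min})$. The parameters are $q_1,\dots,q_m$, attached to a basis of
$H^2(X_{\min})$, then $q_{m+1},\dots,q_{m+r}$, attached to the exceptional
classes, and $t=t_p$, attached to the point class. Write
$\lambda_0,\dots,\lambda_{m+1}$ for the eigenvalues of the operator $K_{\min}$
of $X_{\min}$, and $\mu_0,\dots,\mu_{m+r+1}$ for those of the operator $K_r$
of $X_r$.

The basis is assumed to be \emph{admissible} (Definition~\ref{def:adm}). This
includes the bases used in~\cite{GS}, and every basis in which the entries of
$K_{\min}$ are power series. When $X_{\min}$ is a Hirzebruch surface we also
need a monomial $\theta$, given in~\eqref{eq:theta}. For $\PP^1\times\PP^1$
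with the basis of rulings, $\theta=q_1/q_2$.

\begin{theorem}\label{thm:main}
Let $b>0$. Let $q=(q_1,\dots,q_{m+r})$ range over $(\C^{\times})^{m+r}$ and
$t$ over the disc $|t|\le b$.
\begin{enumerate}
\item There is an $\varepsilon>0$ such that the GW potential and the quantum
connection of $X_r$ converge for $\Vert q\Vert<\varepsilon$.
\item Let $q\to0$, with $\theta$ bounded away from $1$ if $X_{\min}$ is a
Hirzebruch surface. Then the eigenvalues can be labelled so that
\begin{align}
\lambda_j/\mu_j&\longrightarrow 1 &&(0\le j\le m+1),\label{eq:small}\\
\mu_j\,q_{j-1}&\longrightarrow -1 &&(m+2\le j\le m+r+1).\label{eq:large}
\end{align}
If $-c_1(X_{\min})$ is nef, then \eqref{eq:small} is to be read as
$\lambda_j=\mu_j=0$.
\item Let $X_{\min}$ be a Hirzebruch surface with fibre class $f$, and let
$q\to0$ with $\theta\to1$. Then \eqref{eq:large} still holds, and
$\lambda_j-\mu_j=o(|q^f|^{1/2})$ for $0\le j\le m+1$.
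\end{enumerate}
\end{theorem}

In~\cite{GS} one has $|t|<1$, and $q$ is confined to a closed cone $U$ meeting
the coordinate hyperplanes only at the origin. We need neither restriction.
Apart from the reading of $0/0$, the statement printed there needs two
corrections. First, the limit in~\eqref{eq:large} is $-1$ rather than $1$, in
agreement with the matrix entry found in~\cite[Proposition~3.2]{GS}. Second,
\eqref{eq:small} is false without a condition on $\theta$. On a cone $U$ all
the $|q_i|$ are comparable, so the condition is automatic unless $\theta$ has
total degree zero. Among the bases used in~\cite{GS} this happens only for the
rulings of $\PP^1\times\PP^1$ and its deformations. There the condition
removes exactly the directions with $q_1=q_2$, and Example~\ref{ex:counter}
gives a counterexample in such a direction.

The proof in~\cite{GS} finds the lowest order terms of every entry of $K_r$ for
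each class of minimal surfaces, determines the Newton polygon of the
characteristic polynomial, and concludes by Hensel's lemma and induction on
$r$. Iritani~\cite{Iri} treats arbitrary blow-ups, over formal coefficient
rings, by Fourier analysis of equivariant quantum cohomology. Closest to our
argument is the work of Bayer~\cite{Bay}, who rescales the exceptional class
and shows that the formal quantum cohomology algebra splits in the limit. The
row operation in Proposition~\ref{prop:limit} is a matrix version of his idea.
For the small quantum cohomology of del Pezzo surfaces, expansions of the
eigenvalues are given by Hu, Ke, Li and Su~\cite[Section~4]{HKLS}.

A splitting in the limit does not by itself give~\eqref{eq:small}, because the
eigenvalues being compared tend to zero. Our observation is that the grading
removes this difficulty. It brings these eigenvalues to size one, and at the
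same time sends $t$ and the exceptional variables to zero. What remains is to
check that $c_1$ is invertible in the small quantum cohomology of the minimal
model.

For convergence, \cite{GS} compares the invariants of a rational surface with
those of $\PP^2$, using their nonnegativity and a genus inequality, and then
quotes a bound for $\PP^2$ from~\cite{DI,Zin}. We estimate the two recursions
of G\"ottsche and Pandharipande~\cite{GP} together, in absolute value, and need
none of these three ingredients. Our constant, unlike that of~\cite{GS}, is not
explicit. The final comparison with the Catalan numbers is the device of
Di~Francesco and Itzykson~\cite{DI}, as presented by
Zinger~\cite[Section~3.1]{Zin}, who suggested that such methods might extend
to blow-ups. Besides the general properties of GW invariants, the only result
about them that we quote is Theorem~\ref{thm:GH}, which is also an input
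of~\cite{GS}.

Section~\ref{sec:back} fixes the notation. Section~\ref{sec:K} describes the
shape and the homogeneity of $K$, and Section~\ref{sec:spec} proves
Theorem~\ref{thm:main}. The convergence estimate is in the Appendix, which
depends only on Section~\ref{sec:back}.

\section{Notation and background}\label{sec:back}

\subsection{The potential and the quantum product}

Let $X$ be a smooth projective surface. As in~\cite{GS}, the operators act on
the even cohomology, which we denote by $H^*(X)$. We ignore torsion and
identify $H_2$ with $H^2$. The Poincar\'e pairing is written $(\xi,\eta)$, or
$\xi\cdot\eta$ on $H^2$. Let $T_0=1$, let $T_p$ be the point class, and let
$T_1,T_2,\dots$ be a basis of $H^2(X,\Z)$.

For $\gamma\in H^2(X,\Z)$ put $n_\gamma=c_1(X)\cdot\gamma-1$. Let $N_\gamma$ be
the genus zero GW invariant of class $\gamma$ with $n_\gamma$ point insertions,
with $N_\gamma=0$ if $n_\gamma<0$. The potential is
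\[
F_X=\sum_{n_\gamma\ge0}N_\gamma\,q^\gamma\frac{t^{n_\gamma}}{n_\gamma!},
\qquad q^\gamma=\prod_i q_i^{T_i\cdot\gamma}.
\]
Set $\partial_{T_0}=0$, $\partial_{T_p}=\partial_t$ and
$\partial_Dq^\gamma=(D\cdot\gamma)q^\gamma$ for $D\in H^2(X)$, and denote these
derivatives by subscripts. With $F=F_X$, the quantum product is defined by
\[
(\xi*\eta,\zeta)=(\xi\cup\eta,\zeta)+F_{\xi\eta\zeta}.
\]
It is associative, and invariant under deformations of $X$~\cite{Beh,LT}.

The operator $G$ equals $k-1$ on $H^{2k}(X)$. The operator $K$ is quantum
multiplication by $c_1-\kappa tT_p$, that is,
\begin{equation}\label{eq:K}
(K\xi,\eta)=\bigl((c_1-\kappa tT_p)\cup\xi,\eta\bigr)
+(\partial_{c_1}-\kappa t\partial_t)F_{\xi\eta}.
\end{equation}
The normalization of~\cite{GS} is $\kappa=2$, and the more common one is
$\kappa=1$. Our proof works for any constant $\kappa$. The coordinate of $T_0$
only adds a scalar to $K$, and following~\cite{GS} we set it to zero.

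\subsection{Minimal surfaces}

A minimal surface has nef canonical class, or is $\PP^2$, or is a
$\PP^1$-bundle over a curve~\cite[Theorem~1.29]{KM}. The Hirzebruch surface
$\FF_k$ deforms to $\FF_0$ or $\FF_1$, according to the parity of $k$.
Transporting the basis along the deformation, we may therefore replace
$X_{\min}$ by a surface $Y$ from the following list. We attach to $Y$ a set $R$
of curve classes.
\begin{enumerate}
\item[(a)] $-c_1(Y)$ is nef, and $R=\emptyset$.
\item[(b)] $Y=\PP^2$, and $R=\{\ell\}$, the line.
\item[(c)] $Y$ is a $\PP^1$-bundle over a curve of genus $g>0$, and $R=\{f\}$,
the fibre.
\item[(d)] $Y=\FF_0=\PP^1\times\PP^1$, and $R=\{f,f'\}$, the two rulings.
\item[(e)] $Y=\FF_1$, and $R=\{f,e\}$, the fibre and the $(-1)$-curve. Here we
write $\ell=f+e$ for the pullback of a line in $\PP^2$.
\end{enumerate}
Put $d(\beta)=c_1(Y)\cdot\beta$, so that $d(e)=1$, $d(f)=d(f')=2$ and
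$d(\ell)=3$. In cases (b)--(e) the class of every rational curve in $Y$ lies in
$\Z_{\ge0}R$. Indeed, in case (c) such a curve is a fibre, and in the other
cases $R$ generates the effective classes. We define
\begin{equation}\label{eq:theta}
\theta=\frac{q^{f'}}{q^f}\quad\text{in case (d)},\qquad
\theta=\frac{27\,(q^e)^2}{16\,q^f}\quad\text{in case (e)}.
\end{equation}

\begin{definition}\label{def:adm}
A basis $T_1,\dots,T_m$ of $H^2(Y,\Z)$ is \emph{admissible} if each $T_i$ is
nonnegative on those of the classes $\ell,f,f'$ that are defined for $Y$.
\end{definition}

Equivalently, the corresponding monomials $q^\ell,q^f,q^{f'}$ tend to zero
with $q$.

\subsection{GW invariants of blow-ups}

The following result is due to Gathmann~\cite{Gat} and Hu~\cite{Hu}. It is the
surface case of~\cite[Theorem~3.3.1]{Bay}; for blow-ups of the plane see
also~\cite[Section~3]{GP}.

\begin{theorem}\label{thm:GH}
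Let $S'$ be the blow-up of a smooth projective surface $S$ at a point, with
exceptional class $E$. The invariants $N_\beta$ of $S$ and $S'$ agree for
$\beta\in H^2(S,\Z)$. If $\gamma\cdot E<0$, then $N_\gamma=0$, except that
$N_E=1$.
\end{theorem}

By deformation invariance we may assume that $X_r$ is the blow-up of $Y$ at $r$
distinct general points. Let $E_i=T_{m+i}$ be the exceptional classes, so that
$c_1(X_r)=c_1(Y)-\sum E_i$. We use the variables
\[
w_\rho=q^\rho\quad(\rho\in R),\qquad x_i=q_{m+i}\quad(1\le i\le r).
\]
If $\gamma=\beta-\sum a_iE_i$ with $\beta\in H^2(Y,\Z)$, then
$q^\gamma=q^\beta x^\alpha$, where $\alpha=(a_1,\dots,a_r)$.

\begin{corollary}\label{cor:F}
We have $F_{X_r}=\sum_ix_i^{-1}+\Phi$, where
$\Phi=\sum c_{\beta,\alpha}\,q^\beta x^\alpha t^n$ is a power series in $w,x,t$
whose monomials satisfy
\begin{equation}\label{eq:dim}
d(\beta)=1+n+a_1+\dots+a_r .
\end{equation}
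Moreover $\Phi|_{x=0}=F_Y$, and $\Phi=0$ in case \textup{(a)}.
\end{corollary}

\begin{proof}
Let $N_\gamma\neq0$, with $\gamma$ different from all the $E_i$. Any of the
points can be blown up last, so Theorem~\ref{thm:GH} gives $a_i\ge0$ for all
$i$. Equation~\eqref{eq:dim} is the definition of $n=n_\gamma$, and it shows
that $d(\beta)>0$. Pushing a stable map forward to $Y$, we see that $\beta$ is
a sum of classes of rational curves. This is impossible in case (a), and gives
$\beta\in\Z_{\ge0}R$ otherwise. The terms with $\alpha=0$ are those of $F_Y$,
by Theorem~\ref{thm:GH} again.
\end{proof}

\section{The operator $K$}\label{sec:K}

\subsection{Shape and homogeneity}

Put
\begin{equation}\label{eq:scale}
s=\max_{\rho\in R}|w_\rho|^{1/d(\rho)},\qquad
\delta=s\cdot\max(|t|,|x_1|,\dots,|x_r|),
\end{equation}
with $s=0$ in case (a). By Proposition~\ref{prop:conv}, the series $\Phi$
converges absolutely on an open set $\{\delta<1/C\}$. This set contains every
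point with $x=0$ and $t=0$. Let $L(w)=K_{\min}|_{t=0}$ be small quantum
multiplication by $c_1(Y)$. We write matrices in a basis of $H^*(Y)$ followed
by $E_1,\dots,E_r$.

\begin{lemma}\label{lem:K}
\leavevmode
\begin{enumerate}
\item We have
\[
K_r=M(w,x,t)-\diag(0,\dots,0,x_1^{-1},\dots,x_r^{-1}),
\]
where $M$ is holomorphic on $\{\delta<1/C\}$ and the upper left block of
$M(w,0,0)$, of size $m+2$, is $L(w)$.
\item In cases \textup{(b)--(e)} put $\hat w_\rho=s^{-d(\rho)}w_\rho$. Then
$s^{-1}K_r(w,x,t)$ is conjugate to $K_r(\hat w,sx,st)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $c_1\cdot E_i=1$, the term $x_i^{-1}=q^{E_i}$ contributes the
operator $\xi\mapsto x_i^{-1}(\xi,E_i)E_i$ to~\eqref{eq:K}. As
$E_i\cdot E_i=-1$, these terms give the diagonal matrix, with its sign. The
rest, $M$, is given by~\eqref{eq:K} with $\Phi$ in place of $F$. For
$\xi,\eta\in H^*(Y)$ we have $(E_i\cup\xi,\eta)=0$, and
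$\partial_{E_i}\Phi=x_i\,\partial\Phi/\partial x_i$ vanishes at $x=0$. Hence
$(M\xi,\eta)=(K_{\min}\xi,\eta)$ at $x=0$. This identifies the block, because
the $E_i$ are orthogonal to $H^*(Y)$.

(2) By~\eqref{eq:dim}, the substitution $(w,x,t)\mapsto(\hat w,sx,st)$
multiplies every term of $F_{X_r}$ by $s^{-1}$. For $\xi\in H^{2j}$ and
$\eta\in H^{2k}$ it therefore multiplies both summands of~\eqref{eq:K} by
$s^{1-j-k}$. This says that $K_r(\hat w,sx,st)=s^{-1}s^{G}K_r(w,x,t)s^{-G}$.
\end{proof}

\subsection{The minimal model}

\begin{lemma}\label{lem:det}
In cases \textup{(b), (c), (d), (e)} the determinant of $L(w)$ is,
respectively,
\[
27w_\ell,\qquad 16w_f^2,\qquad 16(w_f-w_{f'})^2,\qquad w_f(16w_f-27w_e^2).
\]
\end{lemma}

\begin{proof}
At $t=0$ only classes with $n_\beta\le2$, that is $d(\beta)\le3$, contribute
to~\eqref{eq:K}. Theorem~\ref{thm:GH} gives $N_{2e}=N_{3e}=0$ and $N_e=1$. The
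other classes are $\ell,f,f'$. They have $N_\beta=1$, since there is one line
through two points and one fibre through a point. For $\PP^2$, then, $L$ acts by
$T_0\mapsto3\ell$, $\ell\mapsto3T_p$ and $T_p\mapsto3w_\ell T_0$.

In the ruled cases let $h\in H^2(Y,\Q)$ satisfy $h\cdot f=1$ and $h\cdot h=0$.
Then $c_1(Y)=(2-2g)f+2h$, with $g=0$ in cases (d) and (e). Also $f'=h$ in case
(d) and $e=h-f/2$ in case (e). In the basis $T_0,f,h,T_p$ we get
\[
L(w)=\begin{pmatrix}
0&2w_{f'}&2w_f&3w_ew_f\\
2-2g&-w_e/2&w_e/4&2w_f\\
2&w_e&-w_e/2&2w_{f'}\\
0&2&2-2g&0
\end{pmatrix},
\]
where $w_\rho=0$ if $\rho\notin R$. Expanding the determinant gives the three
remaining formulas.
\end{proof}

\section{The spectrum of the blow-up}\label{sec:spec}

\begin{proposition}\label{prop:limit}
Let $Y$ be as in \textup{(b)--(e)} and let $r\ge0$. Consider a sequence of
parameters along which $\delta\to0$ and $\hat w\to w^*$. Then the eigenvalues
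of $K_r$ can be labelled so that $\mu_0/s,\dots,\mu_{m+1}/s$ converge to the
eigenvalues of $L(w^*)$, and $x_i\mu_{m+1+i}\to-1$ for $1\le i\le r$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:K}, the numbers $z_j=\mu_j/s$ are the eigenvalues of
\[
\hat K=M(\hat w,sx,st)-\diag\bigl(0,\dots,0,(sx_1)^{-1},\dots,(sx_r)^{-1}\bigr),
\]
and the first summand converges to $M(w^*,0,0)$. So the Gershgorin discs of
$\hat K$ have bounded radii. Each connected component of their union contains
as many eigenvalues as discs~\cite[Theorem~6.1.1]{HJ}. We can thus match the
eigenvalues with the diagonal entries up to a bounded error. In particular
$z_{m+1+i}=-(sx_i)^{-1}+O(1)$, that is, $x_i\mu_{m+1+i}=-1+O(\delta)$.

Now fix $z\in\C$, and for each $i$ multiply the row of $z-\hat K$ indexed by
$E_i$ by $sx_i$. These rows then converge to the corresponding rows of the
identity matrix. Taking determinants, we find
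\[
\prod_{j=0}^{m+1}(z-z_j)\cdot\prod_{i=1}^r sx_i(z-z_{m+1+i})
\longrightarrow\det\bigl(z-L(w^*)\bigr).
\]
The second product tends to $1$. Hence the monic polynomials given by the first
product converge to $\det(z-L(w^*))$, and their roots converge to its roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a) we have $\Phi=0$, so $M$ raises the cohomological degree. Thus
$K_r$ is triangular when the basis is ordered by degree. Its eigenvalues are
$0$, taken $m+2$ times, and the numbers $-x_i^{-1}$. The same applies with
$r=0$, and the theorem follows.

In the other cases it suffices to show that any sequence of parameters with
$q\to0$ and $|t|\le b$ has a subsequence along which the series converge and
the asserted limits hold. In case (e) we may therefore assume that $\theta$ is
either bounded or tends to infinity.

Suppose first that we are in case (b), (c) or (d), or in case (e) with $\theta$
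bounded. In the last situation $|w_e|=O(|w_f|^{1/2})$. So admissibility gives
$s\to0$ in each case. Hence $\delta\to0$, and the series eventually converge.
As $\max_\rho|\hat w_\rho|=1$, we may assume that $\hat w\to w^*\neq0$. Apply
Proposition~\ref{prop:limit} to $X_r$ and to $Y$. We obtain~\eqref{eq:large},
and we see that $\lambda_j/s$ and $\mu_j/s$ tend to the same eigenvalue of
$L(w^*)$ for $0\le j\le m+1$. This proves (3), because $s=O(|w_f|^{1/2})$ when
$\theta\to1$. It also proves~\eqref{eq:small}, unless $\det L(w^*)=0$. Now
$\theta$ is unchanged when $w$ is replaced by $\hat w$, and in case (e) its
boundedness forces $w_f^*\ne0$. So by Lemma~\ref{lem:det} the determinant can
vanish only in cases (d) and (e), and only if $\theta\to1$.

Suppose finally that $Y=\FF_1$ and $\theta\to\infty$. Regard $Y$ and $X_r$ as
blow-ups of $\PP^2$ at $1$ and $r+1$ points, with the extra exceptional
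variable $x_0=1/q^e$. The scale~\eqref{eq:scale} for $\PP^2$ satisfies
\[
s=|q^\ell|^{1/3}\to0,\qquad
|sx_0|^3=\frac{|q^f|}{|q^e|^2}=\frac{27}{16|\theta|}\to0 .
\]
So again $\delta\to0$, the series eventually converge, and along a subsequence
Proposition~\ref{prop:limit} applies over $\PP^2$. Both $K_{\min}$ and $K_r$
have three eigenvalues asymptotic to $s$ times those of $L(w^*)$, which are
nonzero, and one eigenvalue asymptotic to $-x_0^{-1}$. The other eigenvalues of
$K_r$ satisfy~\eqref{eq:large}.
\end{proof}

\begin{example}\label{ex:counter}
The condition on $\theta$ cannot be omitted. Let $Y=\PP^1\times\PP^1$ with the
basis $f,f'$, and take $r\ge1$, $t=0$ and $q_1=\dots=q_{r+2}=z\to0$. The
eigenvalues of $K_{\min}=L(z,z)$ are $0,0,\pm4\sqrt z$.

Place the $r$ points on the diagonal of $Y$. The exchange of the two factors
then lifts to $X_r$ and commutes with $K_r$. Its $(-1)$-eigenspace is spanned
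by $D=f-f'$. So $D$ is an eigenvector of $K_r$, with eigenvalue
\[
\frac{(K_rD,D)}{D\cdot D}
=-\frac12\sum_{n_\gamma=0}N_\gamma\,(D\cdot\gamma)^2q^\gamma
=-rz^2+O(z^5).
\]
Here the leading term comes from the $(-1)$-curves $f-E_i$ and $f'-E_i$, and
all other nonzero terms have $d(\beta)\ge4$. This eigenvalue is asymptotic
neither to an eigenvalue of $K_{\min}$ nor to $\pm z^{-1}$.
\end{example}

\appendix

\section{Convergence of the potential}

For a power series $\Psi$ in $w,x,t$, let $\Vert\Psi\Vert_d$ be the sum of the
absolute values of the coefficients of its monomials $q^\beta x^\alpha t^n$
with $d(\beta)=d$. By~\eqref{eq:dim}, $\Vert\Phi\Vert_d$ is a finite sum, and
$\Vert\Phi\Vert_0=0$.

\begin{proposition}\label{prop:conv}
There is a constant $C$ such that $\Vert\Phi\Vert_d\le C^d$ for all $d$.
Consequently $\Phi$ converges absolutely where the quantity $\delta$
of~\eqref{eq:scale} is less than $1/C$.
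\end{proposition}

\begin{proof}
The second assertion follows from the first, since~\eqref{eq:dim} gives
$|q^\beta x^\alpha t^n|\le s\,\delta^{d(\beta)-1}$. We may assume that we are
not in case (a).

\emph{The two equations.} Define an $H^2$-valued gradient by
$D\cdot\grad\Psi=\partial_D\Psi$. For $\xi,\eta\in H^2\oplus H^4$ and
$F=F_{X_r}$ we have
\[
\xi*\eta=(\xi,\eta)T_p+\grad F_{\xi\eta}+(\partial_tF_{\xi\eta})T_0 .
\]
Fix an ample class $A\in H^2(Y,\Z)$, and let $B$ be $T_p$ or one of the $E_i$,
so that $(A,B)=0$. Associativity gives $(A*A,B*B)=(A*B,A*B)$. The polar terms
of $F$ are killed by $\partial_A$ and $\partial_t$, so they enter this identity
only through $\grad F_{E_iE_i}=x_i^{-1}E_i+\grad\Phi_{E_iE_i}$. With
\[
Q_B=\grad\Phi_{AB}\cdot\grad\Phi_{AB}-\grad\Phi_{AA}\cdot\grad\Phi_{BB},
\]
the identity becomes
\begin{equation}\label{eq:wdvv}
(A\cdot A)\,\partial_t^3\Phi=Q_{T_p},\qquad
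\frac{\partial\Phi_{AA}}{\partial x_i}
=\partial_t\bigl(\Phi_{AA}-(A\cdot A)\Phi_{E_iE_i}\bigr)+Q_{E_i}.
\end{equation}
For $Y=\PP^2$ these are the relations $R(m)$ and $R(i)$ of~\cite{GP}.

\emph{The estimate.} Put
\[
y_d=d^3\Vert\Phi\Vert_d,\qquad v_d=\sum_{0<k<d}y_ky_{d-k}.
\]
Below, $\lesssim$ means inequality up to a factor independent of $d$, and
unmarked sums run over the terms $c\,q^\beta x^\alpha t^n$ of $\Phi$ with
$d(\beta)=d$. In such a term all the exponents of $w,x,t$ are at most $d$. So
every third derivative of $\Phi$ occurring in $Q_B$ has
$\Vert\cdot\Vert_d\lesssim y_d$, and hence $\Vert Q_B\Vert_d\lesssim v_d$.
Moreover $A\cdot\beta\ge d/3$, because $A\cdot\rho\ge1\ge d(\rho)/3$ for
$\rho\in R$. Taking norms in~\eqref{eq:wdvv} therefore gives
\begin{equation}\label{eq:norms}
\sum n(n-1)(n-2)|c|\lesssim v_d,\qquad
d^2\sum a_i|c|\lesssim d^2\sum n|c|+v_d .
\end{equation}
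Add the second inequality over $i$ and use $d=1+n+a_1+\dots+a_r$. For some
constant $C_1\ge1$ we get
\[
y_d\le C_1d^2\sum(n+1)|c|+C_1v_d .
\]
Let $d\ge6C_1$. The terms with $C_1(n+1)\le d/2$ contribute at most $y_d/2$ to
the right-hand side. In the other terms $n+1>d/(2C_1)\ge3$, so
$d^2(n+1)\lesssim n(n-1)(n-2)$. By the first inequality of~\eqref{eq:norms}
their contribution is $\lesssim v_d$. Thus, for some constant $C_2\ge1$,
\[
y_d\le C_2\sum_{0<k<d}y_ky_{d-k}\qquad(d\ge6C_1).
\]

Choose $C_3$ with $C_2y_d\le C_3^d$ for $1\le d<6C_1$. The Catalan numbers,
indexed so that $P_1=1$ and $P_d=\sum_{0<k<d}P_kP_{d-k}$, satisfy
$1\le P_d\le4^d$. By induction $C_2y_d\le P_dC_3^d$ for all $d\ge1$. Hence
$\Vert\Phi\Vert_d\le y_d\le(4C_3)^d$.
\end{proof}

\end{document}
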